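\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Point markings and correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Apisa and Wright that, outside of loci of torus covers, irreducible markings of two or more points over orbit closures of translation surfaces come from coverings of half-translation surfaces. The proof uses neither the finiteness of periodic points nor degenerations, and it gives a formula for the covering.
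\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

This note gives a new proof of the structure theorem for $GL^+(2,\bR)$ orbit closures of translation surfaces with marked points, which is due to Apisa and Wright \cite[Theorem 1.3]{AW}.

\heading{Affine invariant submanifolds.}
Fix a stratum $\cH$ of translation surfaces. A point of $\cH^{*n}$ is a triple $(X,\omega,S)$, where $(X,\omega)\in\cH$ and $S$ is a set of $n$ points of $X$ at which $\omega$ does not vanish. An affine invariant submanifold of $\cH$ or $\cH^{*n}$ is a properly immersed connected orbifold whose local branches are, in period coordinates, complex linear subspaces defined over $\bR$. By \cite{EM,EMM}, these are exactly the $GL^+(2,\bR)$ orbit closures.

\heading{Point markings.}
We use the terminology of \cite{AW}. Let $\cM\subset\cH$ be an affine invariant submanifold. An \emph{$n$-point marking} over $\cM$ is an affine invariant submanifold $\cN\subset\cH^{*n}$ whose image in $\cH$ is a dense subset of $\cM$. It is \emph{reducible} if there are point markings $\cN'$ and $\cN''$ over $\cM$, each with at least one point, such that $\cN$ is an irreducible component of
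\[
\{(X,\omega,S'\sqcup S''):(X,\omega,S')\in\cN',\ (X,\omega,S'')\in\cN''\}.
\]
Otherwise it is \emph{irreducible}.

A \emph{half-translation surface} $(Q,q)$ is a compact Riemann surface with a non-zero quadratic differential having at worst simple poles. A \emph{translation covering} $(X,\omega)\to(Q,q)$ is a holomorphic map that pulls $q$ back to $\omega^2$. We call $(X,\omega)$ a \emph{torus cover} if $\omega$ is the pullback of a holomorphic one-form on a torus.

\begin{thm}[Apisa--Wright]\label{T:main}
Suppose that some surface in $\cM$ is not a torus cover, and let $\cN$ be an irreducible $n$-point marking over $\cM$, where $n>1$. Then every $(X,\omega,S)\in\cN$ admits a translation covering $(X,\omega)\to(Q,q)$ onto a half-translation surface that is constant on $S$.
\end{thm}

\heading{The approach.}
Freeze the surface and all but two of the points in a linear relation. The two remaining points trace out a curve in $X\times X$, and a local computation shows that its closure is a compact complex curve. If $(X,\omega)$ is not a torus cover, such a curve must preserve a second holomorphic one-form $\eta$ in addition to $\omega$, and hence it preserves the function $h=\eta/\omega$. The covering is the map to the Riemann surface with function field
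\[
\bC\big(h,\,(dh/\omega)^2\big).
\]
Because $h$ depends only on $(X,\omega)$, relations among many points are no harder than relations between two.

\heading{Context.}
The proof in \cite[Section 2]{AW} starts from the finiteness of periodic points, which comes from the computation of the algebraic hull of the Kontsevich--Zorich cocycle by Eskin, Filip, and Wright \cite{EFW}. It determines the slope of a two-point marking by extending an argument of Hubert, Schmoll, and Troubetzkoy for lattice surfaces \cite[Theorem 5]{HST}. It then builds the covering from a maximal point marking, and excludes relations among three or more points by an induction that collides points and uses the boundary theory of Mirzakhani and Wright \cite{MW}.

We need none of these results or steps. Dynamics enters only through the Eskin--Mirzakhani--Mohammadi theorems, on which the setting already rests, and only to show that forgetting points gives a point marking of the expected dimension. The remaining inputs are classical facts about compact complex curves. We do not reprove the classification of periodic points over strata of quadratic differentials that is also contained in \cite{AW}.

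Several ideas below are borrowed. The notion of slope, and its constancy along a point marking, are taken from \cite{HST,AW}. Theorem \ref{T:rigid} is a variant of M\"oller's theorem on the uniqueness of the primitive quotient of a translation surface \cite[Theorem 2.6]{Mo}, and the idea of using the smallest factor of the Jacobian that carries $\omega$ is his. Apisa and Wright apply his theorem after proving Theorem \ref{T:main}, in order to sharpen it. Here the order is reversed, and we prove directly the statement we need. In the language of \cite{Kr}, the function $h$ shows that the correspondence has a core. Finally, for the curves to which we apply it, Theorem \ref{T:compact} could be deduced from Filip's theorem that orbit closures are algebraic \cite{Fi}. We give an elementary proof instead.

\heading{Organization.}
Section \ref{S:background} sets up the linear algebra of marked points. Section \ref{S:main} deduces Theorem \ref{T:main} from two statements about a single translation surface, which are proved in Sections \ref{S:compact} and \ref{S:rigid}.

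\section{Background}\label{S:background}

From now on the marked points are labeled, so $S=(x_1,\ldots,x_n)$. This replaces a point marking by a component of its preimage in a finite cover of $\cH^{*n}$. If that component is reducible, then so is the original point marking. For $x\in X$ not a zero of $\omega$ and $t\in\bC$ small, $x+t$ denotes the point with flat coordinate $t$ in the chart centered at $x$.

\subsection{Invariant measures.}
The following holds in strata with or without marked points. See \cite[Definitions 1.1, 1.2 and Theorem 1.4]{EM} and \cite{EMM}, and see \cite{SY} for a careful treatment of orbifold points.

\begin{thm}[Eskin--Mirzakhani--Mohammadi]\label{T:EM}
The unit area locus of an affine invariant submanifold is the support of an ergodic $SL(2,\bR)$ invariant probability measure that is in the Lebesgue class on each branch. Every ergodic $SL(2,\bR)$ invariant probability measure on the unit area locus of a stratum arises in this way.
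\end{thm}

\subsection{Moving and forgetting points.}
The deformations that fix $(X,\omega)$ and move each $x_i$ to $x_i+v_i$ form a copy of $\bC^n$ in the tangent space to $\cH^{*n}$. The coordinates $v_i$ do not depend on the period chart. A point marking $\cN$ is connected and locally linear, so the tangent spaces to its branches all meet $\bC^n$ in the same subspace $L=L(\cN)$, which is defined over $\bR$.

For $I\subset\{1,\ldots,n\}$, let $\phi_I$ be the map that forgets the points with labels outside $I$. Let $\cN_I$ be the closure of $\phi_I(\cN)$, and let $L_I$ be the projection of $L$ to $\bC^I$.

\begin{lem}\label{L:forget}
$\cN_I$ is a point marking over $\cM$ with $L(\cN_I)=L_I$, and $\phi_I$ maps each branch of $\cN$ onto an open subset of a branch of $\cN_I$. In particular, taking $I=\emptyset$, we have $\dim\cN=\dim\cM+\dim L$.
\end{lem}

\begin{proof}
Push forward by $\phi_I$ the measure that Theorem \ref{T:EM} assigns to $\cN$. The result is ergodic and invariant, and its support is the unit area locus of $\cN_I$. Hence $\cN_I$ is an affine invariant submanifold in which $\phi_I(\cN)$ has full measure.

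In period coordinates $\phi_I$ is linear. Its kernel on a branch of $\cN$ is $\{v\in L: v_i=0\text{ for }i\in I\}$, so its rank is the same on all branches. Since the image has positive measure, this rank is $\dim\cN_I$. Thus $\phi_I$ is surjective on tangent spaces. A tangent vector to $\cN$ fixes the unmarked surface exactly when its image does, so $L(\cN_I)=L_I$.
\end{proof}

\subsection{Torus covers.}
A surface $(X,\omega)$ is a torus cover if and only if its absolute periods form a lattice. Equivalently, $[\omega]\in W\otimes\bC$ for some two dimensional subspace $W\subset H^1(X,\bQ)$.

\begin{lem}\label{L:dense}
If some surface in $\cM$ is not a torus cover, then such surfaces are dense in every point marking $\cN$ over $\cM$.
\end{lem}

\begin{proof}
If not, then by Lemma \ref{L:forget} an open subset of a branch of $\cM$ consists of torus covers. There are countably many $W$, and each imposes a linear condition on period coordinates. So the tangent space to this branch maps into a single $W\otimes\bC\subset H^1(X,\bC)$. By parallel transport the same is true for every branch of $\cM$, and hence $\cM$ consists of torus covers.
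\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Given a translation surface $(X,\omega)$ and a finite set $Z\subset X$ containing the zeros of $\omega$, put
\[
U_Z=\{(x,y)\in (X\setminus Z)^2: x\neq y\}.
\]

\begin{defn}
Let $a$ be a non-zero real number. A \emph{curve of slope $a$} is a closed subset $\Gamma$ of some $U_Z$ that, near each of its points $(x,y)$, coincides with $\{(x+t,\,y+at): t\in\bC\text{ small}\}$.
\end{defn}

The next two results are proved in Sections \ref{S:compact} and \ref{S:rigid}.

\begin{thm}\label{T:compact}
If $X$ has genus at least two, then the closure in $X\times X$ of a curve of slope $a$ is a complex analytic curve.
\end{thm}

\begin{thm}\label{T:rigid}
Suppose that $(X,\omega)$ is not a torus cover. Then there is a holomorphic one-form $\eta$ on $X$, not a multiple of $\omega$, such that $h=\eta/\omega$ has the following property. If $Y$ is a compact connected Riemann surface and $f_1,f_2:Y\to X$ are non-constant holomorphic maps with $f_2^*\omega=af_1^*\omega$ for some $a\in\bR$, then $a=\pm1$ and $h\circ f_1=h\circ f_2$.
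\end{thm}

\begin{cor}\label{C:curve}
Let $(X,\omega)$ and $h$ be as in Theorem \ref{T:rigid}. If $(x,y)$ lies on a curve $\Gamma$ of slope $a$, then $a=\pm1$ and $h(x+t)=h(y+at)$ for all small $t$.
\end{cor}

\begin{proof}
By Theorem \ref{T:compact}, $\overline\Gamma$ is a compact analytic curve. Let $Y$ be the normalization of its irreducible component through $(x,y)$, and let $f_1,f_2:Y\to X$ be the projections. The identity $f_2^*\omega=af_1^*\omega$ holds on an open set, hence on all of $Y$, so Theorem \ref{T:rigid} applies.
\end{proof}

The covering will come from the following lemma.

\begin{lem}\label{L:cover}
Let $(X,\omega,x_1,\ldots,x_n)\in\cH^{*n}$, and let $h$ be a non-constant meromorphic function on $X$. Suppose there are signs $\e_i$ such that
\begin{equation}\label{E:germs}
h(x_1+\e_1t)=\cdots=h(x_n+\e_nt)\qquad\text{for all small }t.
\end{equation}
Then there is a translation covering from $(X,\omega)$ to a half-translation surface that is constant on $\{x_1,\ldots,x_n\}$.
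\end{lem}

\begin{proof}
Put $w=(dh/\omega)^2$. The subfield $\bC(h,w)$ of $\bC(X)$ is non-constant, so it equals $\pi^*\bC(Q)$ for a holomorphic map $\pi$ from $X$ onto a compact Riemann surface $Q$. Since $\omega^2=(dh)^2/w$, we have $\omega^2=\pi^*q$ for a meromorphic quadratic differential $q$ on $Q$. It has finite area, so its poles are simple.

Differentiating \eqref{E:germs} and squaring shows that $w$ also satisfies \eqref{E:germs}. Hence so does every function in $\bC(h,w)$. Meromorphic functions separate the points of $Q$, so $\pi(x_1)=\cdots=\pi(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose $B\subset\{1,\ldots,n\}$ so that the $v_b$ with $b\in B$ are coordinates on $L=L(\cN)$. Then $L$ is defined by equations
\begin{equation}\label{E:L}
v_j=\sum_{b\in B}a_{jb}v_b\qquad(j\notin B)
\end{equation}
with real coefficients. Let $G$ be the graph on $\{1,\ldots,n\}$ in which $j\notin B$ is joined to $b\in B$ when $a_{jb}\neq0$.

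\heading{Step 1: $G$ is connected.}
Suppose that the labels split into non-empty sets $I$ and $J$ with no edge between them. Then \eqref{E:L} shows that $L=L_I\times L_J$. Consider the locus $\phi_I^{-1}(\cN_I)\cap\phi_J^{-1}(\cN_J)$, which contains $\cN$. It is locally a finite union of linear spaces, and by Lemma \ref{L:forget} each of these has dimension at most
\[
\dim\cM+\dim L_I+\dim L_J=\dim\cN.
\]
So $\cN$ is an irreducible component of this locus, contrary to the assumption that $\cN$ is an irreducible point marking.

\heading{Step 2: Surfaces that are not torus covers.}
Let $(X,\omega,x_1,\ldots,x_n)\in\cN$, where $(X,\omega)$ is not a torus cover, and let $h$ be given by Theorem \ref{T:rigid}. Fix an edge of $G$, joining $j\notin B$ to $b\in B$.

Forget the points with labels outside $B\cup\{j\}$, and freeze those with labels in $B\setminus\{b\}$. Let $Z$ consist of the frozen points and the zeros of $\omega$. Let $\Gamma$ be the set of $(x,y)\in U_Z$ such that placing point $b$ at $x$ and point $j$ at $y$ gives an element of $\cN_{B\cup\{j\}}$. This set is closed in $U_Z$ and contains $(x_b,x_j)$. By Lemma \ref{L:forget}, $L(\cN_{B\cup\{j\}})$ is defined by the $j$-th equation of \eqref{E:L} alone. Near any of its points, $\cN_{B\cup\{j\}}$ is a finite union of branches through that point, and each branch meets our two dimensional slice in the line $v_j=a_{jb}v_b$. So $\Gamma$ is a curve of slope $a_{jb}$, and Corollary \ref{C:curve} gives
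\[
a_{jb}=\pm1\qquad\text{and}\qquad h(x_b+t)=h(x_j+a_{jb}t).
\]
Since $G$ is connected, these identities give \eqref{E:germs} for suitable signs $\e_i$. Now Lemma \ref{L:cover} provides the covering.

\heading{Step 3: All surfaces.}
By Lemma \ref{L:dense}, any $(X,\omega,S)\in\cN$ is the limit of a sequence $(X_m,\omega_m,S_m)\in\cN$ to which Step 2 applies. Let $h_m=\eta_m/\omega_m$ be the resulting functions. Adding a constant to $h_m$ or rescaling it preserves \eqref{E:germs}. So we may assume that $\eta_m$ has norm one and is orthogonal to $\omega_m$ for the Hodge inner product.

The unit sphere bundle of the Hodge bundle is proper over moduli space. After passing to a subsequence, the signs $\e_i$ are therefore independent of $m$, and $\eta_m$ converges to a holomorphic one-form $\eta$ on $X$. This form has norm one and is orthogonal to $\omega$, so $h=\eta/\omega$ is non-constant. In flat coordinates centered at the marked points, $h_m$ converges to $h$ uniformly on a fixed small disc. Hence $h$ satisfies \eqref{E:germs}, and Lemma \ref{L:cover} completes the proof.
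\end{proof}

\begin{rem}
The proof also recovers two refinements from \cite{AW}. Let $(X,\omega)$ and $h$ be as in Step 2.

First, $h(x_1)=\cdots=h(x_n)$ on the whole fiber of $\cN$ over $(X,\omega)$, so $\dim L\le1$. As $G$ is connected and $n>1$, it follows that $L$ is spanned by a vector with entries $\pm1$, and that $\dim\cN=\dim\cM+1$.

Second, the map $\pi$ of Lemma \ref{L:cover} is the minimal half-translation quotient of \cite[Lemma 3.3]{AW}. Indeed, given any translation covering $(X,\omega)\to(Q',q')$, apply Theorem \ref{T:rigid} to the normalized components of $X\times_{Q'}X$. This shows that $h$ descends to $Q'$. Then so does $w=(dh)^2/\omega^2$, and hence $\pi$ factors through $Q'$.
\end{rem}

\section{Proof of Theorem \ref{T:compact}}\label{S:compact}

Let $\Gamma\subset U_Z$ be a curve of slope $a$, and let $\Delta\subset X\times X$ be the diagonal. Let $E$ be the set of points of $\overline\Gamma$ near which $\overline\Gamma$ is not an analytic curve. This set is closed, and we must show that it is empty.

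Suppose that $p\in E$. Choose coordinates $u$ and $v$, centered at the two components of $p$, in which $\omega$ equals $d(u^k)$ and $d(v^\ell)$ respectively. If $p\in\Delta$, use the same coordinate twice. Put
\[
P=\{|u|^k<r,\ |v|^\ell<2|a|r\},\qquad \Phi=v^\ell-au^k.
\]
Take $r$ so small that $P\setminus U_Z\subset\{uv=0\}\cup\Delta$, and that $P$ meets $\Delta$ only if $p\in\Delta$. The sets
\[
\Lambda_c=\{\Phi=c\}\cap P\cap U_Z
\]
are locally lines of slope $a$ in flat coordinates. Since $\Gamma$ is closed in $U_Z$, the set $\Gamma\cap P$ is a union of connected components of these sets.

If $0<|c|<|a|r$, then $\Lambda_c$ is connected. Indeed, the smooth curve $v^\ell=au^k+c$ in $P$ is a branched cover of the disc $|u|^k<r$ with a single point over each root of $au^k+c$. It is therefore connected, and $\Lambda_c$ is obtained from it by removing finitely many points. So each such $\Lambda_c$ is contained in $\Gamma$ or disjoint from $\Gamma$.

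If all $\Lambda_c$ with $c$ small and non-zero were disjoint from $\Gamma$, then near $p$ the set $\overline\Gamma$ would be a union of branches of the curve $\Phi=0$, and $p$ would not be in $E$. Hence
\begin{equation}\label{E:accumulate}
\Lambda_{c_m}\subset\Gamma\qquad\text{for a sequence of non-zero }c_m\to0.
\end{equation}
Since $\Phi$ is an open map, these sets accumulate at every point of $\{\Phi=0\}$. This cannot happen at a point of $U_Z$, near which $\Gamma$ lies in a single level set of $\Phi$. So the curve $v^\ell=au^k$ is disjoint from $U_Z$. It meets $\{uv=0\}$ only at $p$, so it lies in $\Delta$. Thus $p\in\Delta$ and $k=\ell$, and each of the $k$ lines $v=\zeta u$ with $\zeta^k=a$ is the diagonal. This forces $k=1$ and $a=1$.

We have shown that $E\subset\Delta$, and that $E$ contains no point $(\sigma,\sigma)$ with $\sigma$ a zero of $\omega$. Moreover, \eqref{E:accumulate} now says that $\overline\Gamma$ contains the parallel lines $v=u+c_m$ in $P$, so $\Delta\cap P\subset E$. Therefore $E$ is open and closed in the connected set $\Delta$. Since $X$ has genus at least two, $\omega$ has a zero, so $E\neq\Delta$. Hence $E$ is empty. \qed

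\section{Proof of Theorem \ref{T:rigid}}\label{S:rigid}

The map $\eta\mapsto[\Re\eta]$ identifies the space $\Omega(X)$ of holomorphic one-forms with $H^1(X,\bR)$. Call a complex subspace of $\Omega(X)$ \emph{rational} if it corresponds to a subspace defined over $\bQ$. Intersections of rational subspaces are rational, so there is a smallest rational subspace $V(\omega)$ containing $\omega$.

If $f:Y\to X$ is a non-constant holomorphic map, then $f^*$ is injective, and both images and preimages of rational subspaces under $f^*$ are rational. It follows that
\begin{equation}\label{E:natural}
V(f^*\omega)=f^*V(\omega).
\end{equation}

Put $V=V(\omega)$. The line $\bC\omega$ is not rational, because $(X,\omega)$ is not a torus cover. Choose any $\eta\in V\setminus\bC\omega$, and let $h=\eta/\omega$. Let $f_1$, $f_2$, and $a$ be as in the theorem, and note that $a\neq0$.

We first show that $a=\pm1$. Let $K\subset\bC(X)$ be the field generated by the ratios of non-zero elements of $V$. It contains the non-constant function $h$, so $d=[\bC(X):K]$ is finite. By \eqref{E:natural} we have $f_1^*V=f_2^*V$, and hence $f_1^*K=f_2^*K$. The index of $f_i^*K$ in $\bC(Y)$ is $d\deg f_i$, so $\deg f_1=\deg f_2$. On the other hand, comparing the areas of $f_2^*\omega$ and $af_1^*\omega$ gives $\deg f_2=a^2\deg f_1$. Thus $a=\pm1$.

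Since $a$ is an integer, the kernel of $f_2^*-af_1^*:\Omega(X)\to\Omega(Y)$ is rational. It contains $\omega$, so it contains $V$. Therefore $f_2^*\eta=af_1^*\eta$, and dividing by $f_2^*\omega=af_1^*\omega$ gives $h\circ f_2=h\circ f_1$. \qed

\end{document}
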